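\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\rca}{\mathrm{RCA}_0}
\newcommand{\rcas}{\mathrm{RCA}_0^*}
\newcommand{\wkls}{\mathrm{WKL}_0^*}
\newcommand{\rttt}{\mathrm{RT}^2_2}
\newcommand{\srttt}{\mathrm{SRT}^2_2}
\newcommand{\crttt}{\mathrm{CRT}^2_2}
\newcommand{\cac}{\mathrm{CAC}}
\newcommand{\ads}{\mathrm{ADS}}
\newcommand{\emo}{\mathrm{EM}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\BS}{\mathrm{B}\Sigma}
\newcommand{\PA}{\mathrm{PA}}
\renewcommand{\exp}{\mathrm{exp}}
\newcommand{\cod}{\mathrm{Cod}}
\newcommand{\X}{\mathcal{X}}
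\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Rfl}{\mathrm{Refl}}
\newcommand{\Ram}{\mathrm{Ram}}

\title{The first-order part of Ramsey's theorem for pairs\\ over a weak base theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first-order consequences, and more generally the $\Pi^1_1$ consequences, of Ramsey's theorem for pairs $\rttt$ over the base theory $\rcas$. They are axiomatized by $\BS_1+\exp$, one sentence saying that every cut which is the limit of a computable sequence has the Ramsey property, and a reflection scheme for such cuts. We obtain similar axiomatizations for $\srttt$, $\cac$ and $\ads$. The missing case was that of models of $\IS_1+\neg\BS_2$. We prove that a countable model of $\wkls+\rttt$ with such a first-order universe is isomorphic to one of its own $\Delta_2$-definable cuts, equipped with the coded sets.

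We also prove that a scheme is unavoidable. In contrast to the situation over $\rca$, the first-order consequences of these principles cannot be axiomatized by sentences of bounded quantifier complexity.
\end{abstract}

\section{Introduction}

Which statements about the natural numbers can be proved using $\rttt$, Ramsey's theorem for pairs and two colours? Over the usual base theory $\rca$, this question was open for a long time. Hirst \cite{hirst} showed that $\rttt$ implies the collection scheme $\BS^0_2$. After a series of partial conservation results, including \cite{cjs,py,lpy}, Hwang \cite{hwang} recently proved that $\rca+\rttt$ is $\Pi^1_1$-conservative over $\rca+\BS^0_2$.

The same question has been studied over $\rcas$, the base theory without $\Sigma^0_1$ induction, beginning with Yokoyama \cite{yokoyama}. This setting separates principles that have the same first-order strength over $\rca$. The chain-antichain principle $\cac$, the ascending-descending sequence principle $\ads$ and $\rttt$ have pairwise different first-order consequences \cite{fkk}. Moreover, $\rttt$ shortens proofs of very simple sentences non-elementarily \cite{kwy}. Ko{\l}odziejczyk and Sun \cite{ks} showed that the cohesive part $\crttt$ of $\rttt$ does so too, while the stable part $\srttt$ does not. They also found new first-order consequences of both parts, in the form of closure properties of a definable cut.

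A description of \emph{all} the first-order consequences of $\rcas+\rttt$ has been lacking. Ko{\l}odziejczyk, Kowalik and Yokoyama \cite{kky} gave one for Ramsey's theorem for $n$-tuples when $n\ge3$, and left the case of pairs open. For pairs, they settled what happens when the lightface scheme $\IS_1$ fails, and Hwang's theorem now settles what happens when $\BS_2$ holds. Neither method says which models of $\IS_1+\neg\BS_2$ can be expanded to models of $\rcas+\rttt$. In any such expansion $\Sigma^0_1$ induction must fail, but only relative to some new set, and it is not clear how the first-order language could detect that a suitable set can be added.

Here we solve this problem. Call a proper cut a \emph{limit cut} if some $\Delta_1$-definable sequence converges to it, possibly oscillating from one side to the other. Call a cut \emph{Ramsey} if each finite $2$-colouring of pairs whose domain includes the cut has a finite homogeneous set cofinal in the cut. We show that the first-order consequences of $\rcas+\rttt$ are axiomatized over $\BS_1+\exp$ by:
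\begin{enumerate}[(i)]
\item the sentence ``every limit cut is Ramsey'';
\item the scheme ``if $\IS_1+\neg\BS_2$ and $\varphi$ hold, then $\varphi$ holds in some limit cut closed under exponentiation''.
\end{enumerate}
The result relativizes to give the $\Pi^1_1$ consequences, and it has counterparts for $\srttt$, $\cac$ and $\ads$. The substantial point is that (ii) is provable. We derive it from a self-embedding theorem in the style of Tanaka \cite{tanaka}, in which the image of the embedding is first-order definable. Thus, in the missing case, the first-order universe interprets a copy of the whole second-order structure. The proof builds on the isomorphism theorems for models of collection without induction due to Kossak \cite{kossak} and to Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama \cite{fkwy}.

Our second main result is that none of these first-order theories has an axiomatization of bounded quantifier complexity. The same holds for the Erd\H{o}s--Moser principle $\emo$. For $n$-tuples with $n\ge 3$, non-finite axiomatizability was obtained in \cite{kky} from the fact that the theory lies in $\PA$ but in no $\IS_\ell$. That argument is unavailable for pairs, where the theory is contained in $\BS_2$. Instead, we construct two models of $\IS_1+\neg\BS_2$ that agree on all $\Sigma_n$ sentences. One expands to a model of $\wkls+\rttt$. The other has a definable surjection from $\omega$ onto its universe, hidden from formulas of low complexity by a kind of iterated secret sharing.

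Section \ref{sec:prelim} collects the results we quote. The self-embedding theorem is proved in Section \ref{sec:embedding} and used in Section \ref{sec:axioms} to obtain the axiomatizations. Section \ref{sec:unbounded} is devoted to quantifier complexity.

\section{Preliminaries}\label{sec:prelim}

For fragments of arithmetic and their models, see \cite{hp,kaye}. The theory $\rcas$ has $\Delta^0_1$ comprehension, $\Delta^0_0$ induction and the axiom $\exp$; it proves $\BS^0_1$. Adding Weak K\"onig's Lemma gives $\wkls$. Formula classes without the superscript ${}^0$ are lightface, and $\Sigma_n(X)$ allows $X$ as the only set parameter. Number parameters are always allowed in definitions. An \emph{$\mathcal L(X)$-sentence} is a sentence of first-order arithmetic with an additional unary predicate $X$. The standard cut is $\omega$, the set $\{0,\dots,m-1\}$ is $[m]$, and $\log$ is the binary logarithm rounded down.

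A \emph{cut} is a nonempty initial segment closed under successor, and $d>J$ means $d\notin J$. For an increasing sequence with no last term, $\sup_i a_i$ is the cut of numbers lying below some $a_i$. An \emph{$M$-finite} object is one coded by an element of $M$; sets are coded by binary expansions. For a proper cut $J$ of $M$, the family $\cod(M/J)$ consists of the intersections of $M$-finite sets with $J$. In a model $(M,\X)$ of $\rcas$, each unbounded set has an increasing enumeration $\{a_i\mid i\in I\}$ indexed by a $\Sigma^0_1$-definable cut $I$, its \emph{cardinality}. Every $\Sigma^0_1$-cut is the cardinality of an unbounded set, and there is a proper $\Sigma^0_1$-cut exactly if $\IS^0_1$ fails.

The principle $\rttt$ provides an unbounded homogeneous set for each $f\colon[\mathbb N]^2\to2$. Its restriction to \emph{stable} colourings, for which $f(x,y)$ is eventually constant in $y$ for each $x$, is $\srttt$. The principle $\cac$ provides an unbounded chain or antichain in each partial order on $\mathbb N$. The principle $\ads$ provides, for each linear order on $\mathbb N$, an unbounded set on which the order agrees with $\le$ or with $\ge$. Over $\rcas$ we have $\rttt\to\cac\to\ads$, and each of the four principles extends to instances on arbitrary unbounded sets \cite{fkk,ks}.

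\emph{Throughout the paper, $P$ is one of $\rttt$, $\srttt$, $\cac$, $\ads$.} A proper cut $J$ \emph{satisfies $P$} if $P$ holds on $J$ when instances and solutions range over restrictions of $M$-finite relations to $J$. For $J$ closed under $\exp$, this just means $(J,\cod(M/J))\vDash P$. A proper cut is \emph{Ramsey} if it satisfies $\rttt$.

We use the following known results.

\begin{enumerate}[(F1)]
\item (Simpson and Smith \cite{ss}.) If $(M,X)\vDash\BS_1(X)+\exp$, then $M$ with its $\Delta_1(X)$-definable sets satisfies $\rcas$. Each countable model of $\rcas$ extends to a countable model of $\wkls$ with the same first-order universe. If $J$ is a proper cut of $M\vDash\mathrm I\Delta_0+\exp$ closed under $\exp$, then $(J,\cod(M/J))\vDash\wkls$.

\item (\cite[Section 2]{kky}, \cite[Section 3.2]{fkk}.) If $I$ is a proper $\Sigma^0_1$-cut in $(M,\X)\vDash\rcas$, then $(M,\X)\vDash P$ if and only if $I$ satisfies $P$. This is proved in \cite{fkk} for all statements of the form ``for every relation $R$, every unbounded set has an unbounded subset $H$ with $(H,\le,R)\vDash\gamma$''. To obtain $\srttt$, let $\gamma$ say that the colouring is either constant or not stable.

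\item $\rca+P$ proves $\BS^0_2$ \cite{hirst,cjs,hs}, and so does $\rca+\emo$ \cite{kreuzer}. Over $\rca$, the scheme $\BS^0_2$ is equivalent to the statement that every $f\colon\mathbb N\to[k]$ takes some value unboundedly often \cite{hirst}.

\item $\rca+P$ is $\Pi^1_1$-conservative over $\rca+\BS^0_2$. For $\cac$ and $\ads$, this is due to Chong, Slaman and Yang \cite{csy}. For $\rttt$, and hence $\srttt$, it is the theorem of Hwang \cite{hwang}, which we quote as stated in \cite{patey}.
\end{enumerate}

Fact (F4) is used only once, for models of $\BS_2(X)$ in the proof of Theorem \ref{thm:axioms}. Sections \ref{sec:embedding} and \ref{sec:unbounded} do not depend on it.

We also need a version of the Chong--Mourad coding lemma \cite{cm}.

\begin{lemma}\label{lem:coding}
Let $I$ be a proper $\Sigma^0_1$-cut in $(M,\X)\vDash\rcas$ and let $d>I$. Every function $g\colon I\to[m]$ with a $\Sigma^0_1$ graph extends to an $M$-finite function $w\colon[d]\to[m]$.
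\end{lemma}

\begin{proof}
Otherwise, for each $M$-finite $w\colon[d]\to[m]$ there is $i\in I$ with $w(i)\ne g(i)$. This is a $\Sigma^0_1$ property of $w$, so by $\BS^0_1$ there is $i_0\in I$ such that each $w$ differs from $g$ at some $i\le i_0$. But $g{\restriction}[0,i_0]$ is $M$-finite, again by $\BS^0_1$.
\end{proof}

Finally, we record an observation about a proper cut $J$ and an $M$-finite set $H$:
\begin{equation}\label{eq:accumulate}
\parbox{0.85\textwidth}{if $H$ meets every interval $(x,y)$ with $x\in J<y$, then $H\cap J$ is cofinal in $J$.}
\end{equation}
Indeed, given $x\in J$, the least element $y$ of $H$ above $x$ must lie in $J$, because $H$ misses $(x,y)$.

\section{A definable self-embedding theorem}\label{sec:embedding}

We first introduce the cuts in terms of which our axioms are stated. They are close relatives of the bi-tame cuts of Chong, Lempp and Yang \cite{cly}.

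\begin{definition}
A function $s\colon M\to M$ \emph{converges to a cut} if it is bounded and, for each $x$, either $s(t)>x$ for all sufficiently large $t$, or $s(t)<x$ for all sufficiently large $t$. Its \emph{limit} is the set of $x$ for which the first alternative holds. An \emph{$X$-limit cut} is the limit of a $\Delta_1(X)$-definable function of this kind. A \emph{limit cut} is a $\emptyset$-limit cut.
\end{definition}

The limit is indeed a proper cut, since $s(t)<0$ and $x<s(t)<x+1$ are impossible. Every $X$-limit cut is $\Delta_2(X)$-definable.

\begin{theorem}\label{thm:embedding}
Let $(M,\X)$ be a countable model of $\wkls+P$, and let $X\in\X$ be such that $\IS_1(X)$ holds and $\BS_2(X)$ fails. Then there are an $X$-limit cut $J$ and an isomorphism from $(M,\X)$ onto $(J,\cod(M/J))$ that maps $X$ to $X\cap J$.
\end{theorem}

A variant of Tanaka's theorem for $\wkls$, due to Wong and Yokoyama, is reported in \cite{ky}. What matters in Theorem \ref{thm:embedding} is that $J$ is definable in $(M,X)$.

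The proof begins with two lemmas that produce a cut which is both $\Sigma^0_1$-definable and an $X$-limit cut. The first is essentially known, and its proof follows ideas of Slaman \cite{slaman} and of \cite{cly}.

\begin{lemma}\label{lem:exists}
If $(M,X)\vDash\IS_1(X)+\neg\BS_2(X)$, then there is an $X$-limit cut.
\end{lemma}

\begin{proof}
By (F3), there is a $\Delta_1(X)$ function $f\colon M\to[k]$ that takes each value only boundedly often. View permutations of $[k]$ as lists. Let $\pi_0$ be the increasing list, and obtain $\pi_{t+1}$ from $\pi_t$ by moving $f(t)$ to the end. Let $s(t)<k!$ be the position of $\pi_t$ in the lexicographic order of all permutations of $[k]$.

Consider an $M$-finite permutation $\pi$ of $[k]$, with last entry $v$. Take $t_0$ such that $f(t)\neq v$ for all $t\ge t_0$. For $t>t_0$, the entry $v$ is not last in $\pi_t$, and its position is nonincreasing in $t$. By $\IS_1(X)$, this position is constant from some $t_1>t_0$ onwards. So for $t\ge t_1$ only entries behind $v$ are moved, and the initial part of $\pi_t$ ending with $v$ never changes. It is not an initial part of $\pi$, because $v$ is last in $\pi$. Hence all $\pi_t$ with $t\ge t_1$ lie strictly on the same side of $\pi$. This shows that $s$ converges to a cut.
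\end{proof}

\begin{lemma}\label{lem:monotone}
Let $(M,\X)\vDash\rcas+P$, let $X\in\X$, and let $s$ be a $\Delta_1(X)$ function that converges to a cut. Then:
\begin{enumerate}[(a)]
\item $s$ is strictly monotone on some unbounded set $A\in\X$;
\item the cardinality $I$ of any such $A$ is a proper cut and an $X$-limit cut.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Colour $t<t'$ according to whether $s(t)\le s(t')$. This colouring is stable. It is also induced by a linear order, namely the lexicographic order of the pairs $(s(t),t)$. So $P$ gives an unbounded set $B$ on which $s$ is strictly decreasing or nondecreasing. In the second case, keep those $t\in B$ at which $s$ takes a value not taken at any earlier element of $B$. The resulting set is unbounded, because $s$ takes each value only boundedly often.

(b) Let $m$ be a bound for $s$. The function $m-s$ also converges to a cut, so we may assume that $s$ is increasing on $A=\{a_i\mid i\in I\}$. Then $i\le s(a_i)\le m$ for $i\in I$, so $I$ is proper. By Lemma \ref{lem:coding} and overspill, there are $e>I$ and an $M$-finite strictly increasing function $\sigma$ on $[0,e]$ with $\sigma(i)=s(a_i)$ for $i\in I$. Define a $\Delta_1(X)$ function by
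\[s'(t)=|\{i\le e\mid\sigma(i)<s(t)\}|.\]

If $i\in I$, then $s(t)>\sigma(i)$ for all large $t\in A$. Since $s$ converges to a cut, this holds for all large $t$, so eventually $s'(t)>i$. If $I<i\le e$, then also $i-1>I$, so $s(t)<\sigma(i-1)$ for all $t\in A$. Again this holds for all large $t$, so eventually $s'(t)<i$. Thus $s'$ converges to $I$.
\end{proof}

We turn to the back-and-forth argument, which is a variant of the one in \cite{fkwy}. We formulate it in terms of finite structures.

Work in a model $M$ of $\IS_1$. For $M$-finite structures in a common $M$-finite relational language, write $\fA\sim_r\fB$ if Duplicator wins the $r$-round Ehrenfeucht--Fra\"iss\'e game for monadic second-order logic on $\fA$ and $\fB$. Equivalently, $\tp_r(\fA)=\tp_r(\fB)$. Here $\tp_0$ of a tuple of elements and subsets is its atomic type, $\tp_{r+1}$ of a tuple is the set of values of $\tp_r$ on its extensions by one element or subset, and $\tp_r(\fA)$ refers to the empty tuple. The following standard facts are provable in $\IS_1$.
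\begin{itemize}
\item The function $\tp$ is primitive recursive, and $\tp_r(\fA)$ has a bound that depends only on $r$ and the language.
\item If $\fA\sim_{r+1}\fB$, then for each $U\subseteq\fA$ there is $V\subseteq\fB$ with $(\fA,U)\sim_r(\fB,V)$.
\item The relation $\sim_r$ is preserved when both structures are restricted to one of the unary predicates of the language.
\end{itemize}
If $r$ is nonstandard, then $\sim_r$ preserves all standard first-order sentences.

Now let $(M,\X)\vDash\wkls$, where $M\vDash\IS_1$. Fix a proper $\Sigma^0_1$-cut $I$ and some $d>I$. An \emph{$I$-sequence} is a strictly increasing sequence $a=(a_i)_{i\in I}$ with a $\Sigma^0_1$ graph and with $a_0>d$. Given $i\in I$ and a tuple $\overline U$ from $\X$ of standard length, let $\fA_i(a,\overline U)$ be the $M$-finite structure with universe $[0,a_i]$ and the following relations:
\begin{itemize}
\item the order and the graphs of $+$ and $\times$;
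\item for each $j\le d$, the unary predicates $\{j\}$ and $Q_j=[0,a_{\min(i,j)}]$;
\item the restrictions of the sets $\overline U$.
\end{itemize}
The language does not depend on $i$. For $j\le i$, restricting $\fA_i(a,\overline U)$ to $Q_j$ gives $\fA_j(a,\overline U)$. We write $(a,\overline U)\approx(b,\overline V)$ if there is a nonstandard $r$ such that $\fA_i(a,\overline U)\sim_r\fA_i(b,\overline V)$ for all $i\in I$.

\begin{lemma}\label{lem:bf}
In this setting, assume that $(M,\X)$ is countable. Let $a,b$ be $I$-sequences with $\sup_i a_i=M$ and $\sup_i b_i=N$, where possibly $N=M$. If $(a,\overline U)\approx(b,\overline V)$, then there is an isomorphism from $(M,\X)$ onto $(N,\{Y\cap N\mid Y\in\X\})$ that fixes $[0,d]$ pointwise and maps $\overline U$ to the restriction of $\overline V$ to $N$.
\end{lemma}

\begin{proof}
Let $r$ witness $(a,\overline U)\approx(b,\overline V)$, and let $U\in\X$. We find $V\in\X$ with $(a,\overline UU)\approx(b,\overline VV)$.

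Say that $i$ is \emph{visible at $\ell$} if $i\in I$ and the numbers $a_i,b_i$, together with witnesses for their $\Sigma^0_1$ definitions, are below $\ell$. This is a $\Delta^0_0$ relation. Let $T$ consist of the binary strings $\tau$, viewed also as finite sets, such that
\[\fA_i(a,\overline UU)\sim_{r-1}\fA_i(b,\overline V\tau)\quad\text{for every $i$ visible at $|\tau|$.}\]
Then $T$ is a $\Delta^0_1$-definable tree. It has a node of each length $\ell$. This is trivial if no index is visible at $\ell$. Otherwise, choose $\tau$ of length $\ell$ satisfying the condition for the greatest visible index; the condition for each smaller index $j$ follows by restricting to $Q_j$. By Weak K\"onig's Lemma, $T$ has a path $V\in\X$. Each $i\in I$ is visible at some $\ell$, so $V$ is as required.

This argument did not use the assumption $\sup_i a_i=M$, so it also works with $a$ and $b$ exchanged. We can therefore extend $\overline U$ and $\overline V$ to two enumerations $(U_n)_{n\in\omega}$ and $(V_n)_{n\in\omega}$ of $\X$ whose corresponding finite initial segments are related by $\approx$.

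By considering all large $i\in I$, we see that the correspondence $U_n\mapsto V_n\cap N$ preserves and reflects inclusion and the property of being a singleton. Hence it is induced by a bijection from $M$ to $N$. In the same way, this bijection preserves and reflects the order and the graphs of $+$ and $\times$, and it fixes each $j\le d$. In particular, $N$ is closed under $+$ and $\times$, and the bijection is the desired isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
By Lemmas \ref{lem:exists} and \ref{lem:monotone}, there is a proper $\Sigma^0_1$-cut $I$ that is the limit of a $\Delta_1(X)$ function $s$. Fix $d>I$. Shifting an unbounded set of cardinality $I$ gives an $I$-sequence $a$ cofinal in $M$.

The function $i\mapsto\tp_d(\fA_i(a,X))$ on $I$ is bounded and has a $\Sigma^0_1$ graph. By Lemma \ref{lem:coding}, it extends to an $M$-finite function $w$ on $[d]$. Consider the following property of a number $e$:
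\begin{quote}
$e<d$, and there is a finite sequence $d<b_0<\dots<b_e$ such that $\tp_d(\fA_i(b,X))=w(i)$ for all $i\le e$.
\end{quote}
It refers to $a$ only through the number $w$, so it is $\Sigma_1(X)$. Each $e\in I$ has the property, as witnessed by $a_0,\dots,a_e$. By $\IS_1(X)$, so does some $e>I$. Fix a witness $b_0,\dots,b_e$ and put $J=\sup_{i\in I}b_i$.

Now $(b_i)_{i\in I}$ is an $I$-sequence, $d$ is nonstandard, and thus $(a,X)\approx(b,X)$. As $J$ is proper, the restrictions of sets from $\X$ to $J$ form $\cod(M/J)$. So Lemma \ref{lem:bf} gives the required isomorphism.

It remains to check that $J$ is the limit of $t\mapsto b_{\min(s(t),e)}$. If $x\in J$, then $x<b_i$ for some $i\in I$, and eventually $s(t)>i$. If $J<x\le b_e$, then the least $i$ with $b_i\ge x$ is above $I$, and eventually $s(t)<i$. The case $x>b_e$ is trivial.
\end{proof}

Lemma \ref{lem:bf} also gives a case of the cardinality scheme, which will be needed in Section \ref{sec:unbounded}. Results of this kind are known from \cite{kaye97} and \cite[Section 4]{kky}. We include a short proof of the version we use.

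\begin{corollary}\label{cor:card}
If $(M,\X)\vDash\rcas+\neg\IS^0_1$ and $M\vDash\IS_1$, then no function definable in $M$ maps a bounded subset of $M$ onto $M$.
\end{corollary}

\begin{proof}
By the L\"owenheim--Skolem theorem and (F1), we may assume that $(M,\X)$ is a countable model of $\wkls$. Suppose there is such a function. Let $d$ bound its domain, the parameters in its definition, and a proper $\Sigma^0_1$-cut $I$. Then the only automorphism of $M$ fixing $[0,d]$ pointwise is the identity.

Let $k$ exceed all values of $\tp_d$ for the language above with one set parameter, and put $m=k^d+1$. Take an $I$-sequence $a$ cofinal in $M$. By Lemma \ref{lem:coding}, there is an $M$-finite $w\colon[d]\times[m]\to[k]$ with $w(i,x)=\tp_d(\fA_i(a,\{x\}))$ for all $i\in I$ and $x<m$. By the finite pigeonhole principle, $w(\cdot,x)=w(\cdot,y)$ for some $x\ne y$. Then $(a,\{x\})\approx(a,\{y\})$. Lemma \ref{lem:bf} gives an automorphism that fixes $[0,d]$ pointwise and moves $x$, a contradiction.
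\end{proof}

\section{Axiomatizing the first-order consequences}\label{sec:axioms}

Using a universal $\Sigma_1(X)$ formula, we can quantify over $\Sigma_1(X)$-cuts and over $X$-limit cuts in $\mathcal L(X)$. For such a cut $J$, the statement that $J$ satisfies $P$ is also expressible in $\mathcal L(X)$, since its set quantifiers range over codes. Let $\varphi^J$ be the relativization of $\varphi$ to $J$.

\begin{definition}
The sentence $\Loc_P(X)$ says that every proper $\Sigma_1(X)$-cut satisfies $P$. The scheme $\Rfl_P(X)$ has the following instance for each $\mathcal L(X)$-sentence $\varphi$:
\begin{quote}
if $\IS_1(X)\land\neg\BS_2(X)\land\varphi$, then there is an $X$-limit cut $J$, closed under $\exp$ and satisfying $P$, such that $\varphi^J$.
\end{quote}
The scheme $\Rfl(X)$ is the same without the words ``and satisfying $P$''. The sentence $\Ram(X)$ says that every $X$-limit cut is Ramsey. We drop $X$ to denote the lightface versions.
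\end{definition}

\begin{theorem}\label{thm:axioms}
For each $\mathcal L(X)$-sentence $\varphi$, the theory $\rcas+P$ proves $\forall X\,\varphi$ if and only if
\[\BS_1(X)+\exp+\Loc_P(X)+\Rfl_P(X)\vdash\varphi.\]
In particular, $\BS_1+\exp+\Loc_P+\Rfl_P$ axiomatizes the first-order consequences of $\rcas+P$.
\end{theorem}

\begin{proof}
We first show that the axioms hold for each set $X$ in each countable $(M,\X)\vDash\rcas+P$. This is clear for $\BS_1(X)+\exp$, and it follows from (F2) for $\Loc_P(X)$.

For $\Rfl_P(X)$, assume $\IS_1(X)+\neg\BS_2(X)$. By (F3), there is a proper $\Sigma^0_1$-cut $I$. By (F1), we can extend $(M,\X)$ to a countable $(M,\mathcal Y)\vDash\wkls$. The cut $I$ is $\Sigma^0_1$-definable in both structures, so two applications of (F2) give $(M,\mathcal Y)\vDash P$. Let $J$ be the $X$-limit cut provided by Theorem \ref{thm:embedding} for $(M,\mathcal Y)$. Because of the isomorphism, $J$ is closed under $\exp$ and satisfies $P$, and $(J,X\cap J)$ satisfies the same sentences as $(M,X)$.

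Conversely, let $(M,X)$ satisfy the axioms together with $\neg\varphi$. We show that $\rcas+P$ does not prove $\forall X\,\varphi$. Let $\mathcal D$ be the family of $\Delta_1(X)$-definable subsets of $M$.

If $\BS_2(X)$ holds, then $(M,\mathcal D)\vDash\rca+\BS^0_2+\exists X\,\neg\varphi$, and we apply (F4).

If $\IS_1(X)$ fails, then there is a proper $\Sigma_1(X)$-cut. It satisfies $P$ by $\Loc_P(X)$. So $(M,\mathcal D)\vDash\rcas+P+\exists X\,\neg\varphi$ by (F1) and (F2).

In the remaining case, $\Rfl_P(X)$ gives a proper cut $J$, closed under $\exp$ and satisfying $P$, such that $(J,X\cap J)\vDash\neg\varphi$. The set $X\cap J$ belongs to $\cod(M/J)$. So $(J,\cod(M/J))\vDash\wkls+P+\exists X\,\neg\varphi$ by (F1).

The lightface statement follows by taking $X=\emptyset$.
\end{proof}

For $\rttt$ itself, the combinatorial content can be gathered into one sentence, leaving a scheme that does not mention colourings.

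\begin{theorem}\label{thm:rt}
For each $\mathcal L(X)$-sentence $\varphi$, the theory $\rcas+\rttt$ proves $\forall X\,\varphi$ if and only if
\[\BS_1(X)+\exp+\Ram(X)+\Rfl(X)\vdash\varphi.\]
In particular, $\BS_1+\exp+\Ram+\Rfl$ axiomatizes the first-order consequences of $\rcas+\rttt$.
\end{theorem}

\begin{proof}
A proper $\Sigma_1(X)$-cut is the cardinality of an unbounded $\Delta_1(X)$ set $A$, so it is the limit of $t\mapsto|A\cap[t]|$. Hence $\Ram(X)$ implies $\Loc_{\rttt}(X)$. It also makes $\Rfl(X)$ equivalent to $\Rfl_{\rttt}(X)$. By Theorem \ref{thm:axioms}, it is now enough to verify $\Ram(X)$ for each set $X$ in a model $(M,\X)\vDash\rcas+\rttt$.

Let $J$ be the limit of a $\Delta_1(X)$ function $s$, let $d>J$, and let $f\colon[d]^2\to2$ be $M$-finite. By Lemma \ref{lem:monotone}, there is an unbounded set $A$ on which $s$ is strictly monotone. Discarding an initial part of $A$, we may assume that $s(t)<d$ for $t\in A$. Apply $\rttt$ to the colouring $\{t,t'\}\mapsto f(\{s(t),s(t')\})$ of $[A]^2$. This gives an unbounded homogeneous set $\{t_i\mid i\in I\}\subseteq A$, where $I$ is proper by Lemma \ref{lem:monotone}(b).

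By Lemma \ref{lem:coding}, there is an $M$-finite function $\sigma$ with values in $[d]$ such that $\sigma(i)=s(t_i)$ for $i\in I$. By overspill, $H=\{\sigma(i)\mid i\le e\}$ is homogeneous for $f$ for some $e>I$. Since $s$ converges to $J$, the set $H$ meets each interval $(x,y)$ with $x\in J<y$. By (\ref{eq:accumulate}), $H\cap J$ is cofinal in $J$.
\end{proof}

Two further consequences can be read off from these proofs. The second characterizes expandability without any saturation assumption.

\begin{corollary}
The first-order consequences of $\rcas+\rttt$ are axiomatized by the single sentence $\Ram$ over those of $\rcas+\ads$, and also over those of $\rcas+\srttt$.
\end{corollary}

\begin{proof}
Both weaker theories prove $\BS_1+\exp+\Rfl$, by Theorem \ref{thm:axioms}.
\end{proof}

\begin{corollary}
A countable model $M$ of $\IS_1+\neg\BS_2$ expands to a model of $\rcas+P$ if and only if $M$ is isomorphic to a limit cut of $M$ that satisfies $P$.
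\end{corollary}

\begin{proof}
Necessity was shown in the proof of Theorem \ref{thm:axioms}. For sufficiency, if $J$ is such a cut, pull $\cod(M/J)$ back along the isomorphism and use (F1).
\end{proof}

\begin{remark}\label{rem:crt}
Cohesive Ramsey's theorem $\crttt$, which says that each $2$-colouring of pairs is stable on some unbounded set, is much easier to deal with. It satisfies (F2) by \cite{fkk}, and it is $\Pi^1_1$-conservative over $\rca$ by \cite{cjs}. Distinguishing cases according to whether $\IS_1$ holds, we see that its first-order consequences over $\rcas$ are axiomatized by $\BS_1+\exp+\Loc_{\crttt}$. In particular, they are finitely axiomatizable.
\end{remark}

\section{Unbounded quantifier complexity}\label{sec:unbounded}

We now show that the reflection schemes cannot be replaced by axioms of bounded complexity.

\begin{theorem}\label{thm:unbounded}
Let $T$ be a subtheory of $\wkls+\rttt$ such that $T\vdash\rcas$ and $T+\IS^0_1\vdash\BS_2$. For each $n\in\omega$, some first-order consequence of $T$ does not follow from $\IS_1$ together with all the $\Sigma_n$ consequences of $\wkls+\rttt$.

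In particular, over $\rcas$, the first-order consequences of each of $\rttt$, $\srttt$, $\cac$, $\ads$ and $\emo$ have no axiomatization of bounded quantifier complexity, and hence no finite axiomatization.
\end{theorem}

We build two cuts $K,K'$ in a model of $\PA$. There are two ingredients. The first is a way of choosing a cut that satisfies $\IS_1$ and defines a prescribed $\omega$-sequence of numbers. The second is a way of splitting a number into $\omega$ many shares, so that the whole sequence of shares determines the number but finitely many reveal nothing about it. We split numbers into shares, split the shares again, and so on for $n$ rounds. Only the final shares are written into the cut.

\paragraph{The ambient model.}
Iterating the cone avoidance theorems for $\rttt$ \cite{seetapun} and for $\Pi^0_1$ classes \cite{js} gives a countable Scott set $\mathcal S$ such that $(\omega,\mathcal S)\vDash\rttt$ and the halting set is not in $\mathcal S$. Let $\chi\colon\omega\to2$ be the characteristic function of the halting set. By Scott's theorem \cite[Chapter 13]{kaye}, there is a countable nonstandard $L\vDash\PA$ with $\cod(L/\omega)=\mathcal S$. An $\omega$-sequence is \emph{coded in} a model if it is the restriction to $\omega$ of a finite sequence of that model.

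``Primitive recursive'' will always refer to a standard primitive recursive definition, interpreted in $L$. Let
\[F_0(x)=2^x,\qquad F_{k+1}(x)=F_k^{(x+1)}(x),\]
where the superscript denotes iteration. We have $F_k(x)>x$, and $F_k(x)$ is monotone in both $k$ and $x$. The relation $F_k^{(i)}(x)=y$ is primitive recursive. Each primitive recursive function is bounded by $F_k$ of its largest argument, for some standard $k$. Satisfaction for $\Delta_0$ formulas is primitive recursive as well.

Fix a nonstandard $c\in L$ and put $b=F_c(c)$. By downward recursion in $L$, define
\[p_c=b,\qquad p_j=\langle c,\,b,\,p_{j+1},\,F_c(p_{j+1})\rangle\quad(j<c),\]
using Cantor tupling. Let $j\in\omega$, and let $\overline u,\overline u'$ be tuples of the same standard length with entries at most $b$. We write $\overline u\equiv_j\overline u'$ if they satisfy the same standard $\Delta_0$ formulas with the parameter $p_j$.

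\begin{lemma}\label{lem:levels}
Suppose that $\overline u\equiv_j\overline u'$. Then:
\begin{enumerate}[(a)]
\item $\overline u\equiv_{j+1}\overline u'$;
\item if $g$ is primitive recursive and both $v=g(\overline u,p_{j+1})$ and $v'=g(\overline u',p_{j+1})$ are at most $b$, then $\overline uv\equiv_j\overline u'v'$;
\item for each $v\le b$ there is $v'\le b$ with $\overline uv\equiv_j\overline u'v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $p_j$ are $\Delta_0$-definable from it, which gives (a). For (b), note that on arguments up to $p_{j+1}$, the witnesses for the $\Sigma_1$ definition of $g$ are bounded by $F_c(p_{j+1})$. So on those arguments the graph of $g$ has a $\Delta_0$ definition with the parameter $p_j$. For (c), consider the type
\[\{x\le b\}\cup\{\theta(\overline u,v,p_j)\leftrightarrow\theta(\overline u',x,p_j)\mid\theta\in\Delta_0\}.\]
It is finitely satisfiable because $\overline u\equiv_j\overline u'$. It is realized in $L$ by overspill, using the satisfaction predicate for $\Delta_0$ formulas.
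\end{proof}

\paragraph{Writing a sequence into a cut.}
We use nested intervals, in the manner of Kirby and Paris \cite{kp}. Put $e_0=c$. At step $j\in\omega$ we have a number $e_j$ such that
\[E_j:=[e_j,F_{c-j}(e_j))\subseteq[c,b),\]
and we are given a number $d_j<\log e_j$. We define $e_{j+1}$ as follows.

Let $\ell=\log e_j$, $q=\ell^2+2$ and $F=F_{c-j-1}$. For each $\Delta_0$ formula $\theta(u,y)$ with code below $\ell$ and each $u<\ell$, take the least $y\le b$ with $\theta(u,y)$, if there is one. Let $W_j$ be the set of these numbers, so that $|W_j|\le\ell^2$. The $\ell^2+1$ intervals
\[[F^{(k)}(e_j),F^{(k+1)}(e_j)),\qquad d_jq<k<(d_j+1)q,\]
are pairwise disjoint. They are contained in $E_j$, since $k+1\le\ell q\le e_j$. Let $k_j$ be the least $k$ in this range whose interval misses $W_j$, and put $e_{j+1}=F^{(k_j)}(e_j)$. The chosen interval is then $E_{j+1}$. Thus
\[E_{j+1}\subseteq E_j\setminus W_j,\qquad e_{j+1}\ge F_{c-j-1}(e_j),\qquad d_j=\lfloor k_j/q\rfloor.\]
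All searches above are bounded by $b$, so $e_{j+1}$ is a primitive recursive function of $j,e_j,d_j,c,b$.

\begin{lemma}\label{lem:cut}
For any choice of the numbers $d_j$, the cut $K=\sup_{j\in\omega}e_j$ is closed under primitive recursive functions and satisfies $\IS_1$. The set $\omega$ and the maps $j\mapsto e_j$ and $j\mapsto d_j$ on $\omega$ are $\Sigma_2$-definable in $K$ with the parameter $c$.
\end{lemma}

\begin{proof}
Closure holds because $c-j-1$ is nonstandard for $j\in\omega$. It follows that primitive recursive relations are absolute between $K$ and $L$. Note also that for every $j\in\omega$, the interval $E_j$ contains all elements of $K$ from $e_j$ upwards, and $F_{c-j}(e_j)>K$.

Let $\theta(u,y)$ be a standard $\Delta_0$ formula and let $v\in K$. Take $j$ with $v<\log e_j$. If $u\le v$ and $K\vDash\exists y\,\theta(u,y)$, then the least witness belongs to $W_j$. It is therefore outside $E_{j+1}$, and so below $e_{j+1}$. Thus $K$ satisfies strong $\Sigma_1$ collection, and hence $\IS_1$.

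Now consider the following $\Sigma_2$ property of $j$, interpreted in $K$:
\begin{quote}
$j<c$, and there are sequences $x_0,\dots,x_{j+1}$ and $m_0,\dots,m_j$ such that $x_0=c$ and, for all $i\le j$, $x_{i+1}=F_{c-i-1}^{(m_i)}(x_i)$ and $F_{c-i-1}(x_{i+1})$ does not exist.
\end{quote}
Each $j\in\omega$ has this property. The witnesses must be $x_i=e_i$ and $m_i=k_i$, because $m_i$ has to be the greatest $m$ with $F^{(m)}_{c-i-1}(x_i)\in K$. No nonstandard $j<c$ has the property: for such $j$ and all $i\in\omega$ we have $F_{c-j-1}(e_i)\le F_{c-i-1}(e_i)\le e_{i+1}$, so $F_{c-j-1}$ is total in $K$. This yields the required definitions.
\end{proof}

\paragraph{Splitting a number into shares.}
Once $e_j$ is known, let $H_j$ be the $L$-finite set with least code that has $2ce_j$ elements and the following indiscernibility property:
\begin{quote}
if $U,U'\subseteq H_j$ have the same cardinality, $u<2^{e_j}$, and $\theta$ is a $\Delta_0$ formula with code below $c$, then $\theta(u,U,p_{j+1})\leftrightarrow\theta(u,U',p_{j+1})$.
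\end{quote}
Here $L$-finite sets are identified with their codes. Such a set is obtained by applying the finite Ramsey theorem in $L$, with $2^{c2^{e_j}}$ colours, once for each cardinality up to $2ce_j$. As $c\le e_j$, its code is bounded by a primitive recursive function of $e_j$ alone. Consequently, $H_j$ is a primitive recursive function of $e_j$ and $p_{j+1}$, and all subsets of $H_j$ have codes below $\log e_{j+1}$, whatever $d_j$ is.

Write $x=e_j$ and $H_j=\{h_0<h_1<\dots<h_{2cx-1}\}$. For $z<x$ and $m\in\omega$, the \emph{$m$-th share} of $z$ is the $x$-element set
\[\sh_j(z,m)=\{h_{2(mx+y)}\mid y<x,\ y\ne z\}\cup\{h_{2(mx+z)+\chi(m)}\}.\]
For each fixed $m$, this is a primitive recursive function of $z,e_j,H_j$. For $y<x$, the \emph{$y$-th column} is the $\omega$-sequence whose $m$-th term is the $y$-th element of $\sh_j(z,m)$, counting from $0$.

\begin{lemma}\label{lem:recover}
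For $y\neq z$, the $y$-th column is coded in $K$. The $z$-th column is not coded in $L$. In particular, the sequence $(\sh_j(z,m))_{m\in\omega}$ is not coded in $L$.
\end{lemma}

\begin{proof}
For $y\ne z$, the column is the restriction of $\langle h_{2(mx+y)}\mid m<c\rangle$, which belongs to $K$ by primitive recursive closure. If $w\in L$ coded the $z$-th column, then the halting set would equal $\{m\in\omega\mid w(m)\ne h_{2(mx+z)}\}$, which is in $\mathcal S$.
\end{proof}

On the other hand, finitely many shares carry no information about $z$. To state this, consider two runs of the construction, and mark the objects of the second run with primes. We say that a pair of tuples $(\overline u,\overline u')$ \emph{matches} an object, for instance $e_j$, if some position holds $e_j$ in $\overline u$ and $e'_j$ in $\overline u'$. A \emph{$j$-pair} is a pair $(\overline u,\overline u')$ such that $\overline u\equiv_j\overline u'$, all entries of $\overline u$ are at most $e_j$, and $e_0,\dots,e_j$ are matched. All entries of $\overline u'$ are then at most $e_j'$.

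\begin{lemma}\label{lem:hide}
Let $(\overline u,\overline u')$ be a $j$-pair. For all $z<e_j$, $z'<e_j'$ and $N\in\omega$,
\[\overline u,\,(\sh_j(z,m))_{m<N}\ \equiv_{j+1}\ \overline u',\,(\sh'_j(z',m))_{m<N}.\]
\end{lemma}

\begin{proof}
Let $u<2^{e_j}$ be the Cantor code of $\overline u$. Let $U_z$ be the union of the first $N$ shares of $z$. Both $U_z$ and $U_0$ are subsets of $H_j$ with $Ne_j$ elements, so $(u,U_z)\equiv_{j+1}(u,U_0)$. The shares are recovered from their union by cutting it into $N$ consecutive blocks of equal size. Hence, by Lemma \ref{lem:levels}(b),
\[\overline u,\,(\sh_j(z,m))_{m<N}\ \equiv_{j+1}\ \overline u,\,(\sh_j(0,m))_{m<N}.\]
The same holds in the second run, so we may assume $z=z'=0$. But $\sh_j(0,m)$ and $\sh_j'(0,m)$ are the values of one primitive recursive function at $(e_j,p_{j+1})$ and at $(e'_j,p_{j+1})$. So the claim follows from Lemma \ref{lem:levels}(b) and (a).
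\end{proof}

\paragraph{The two models.}
Fix a standard $D\ge2$. A \emph{node} is a sequence of standard numbers of length between $1$ and $D$. Nodes of length $1$ are \emph{roots}, and nodes of length $D$ are \emph{leaves}. We write $\alpha m$ for $\alpha$ extended by $m$. List the nodes as $\alpha_0,\alpha_1,\dots$, ordered first by length plus sum of entries and then lexicographically. Each node comes after its proper initial segments, and all entries of $\alpha_j$ are at most $j$.

We run the construction of the cut, giving each node $\alpha_j$ a value $z_{\alpha_j}<\log e_j$. At step $j$, with $\alpha=\alpha_j$, we do the following.
\begin{enumerate}[(i)]
\item If $\alpha$ is a root, we choose some $z_\alpha<\log e_j$. Otherwise, $z_\alpha$ was defined at an earlier step.
\item If $\alpha$ is not a leaf, we put $z_{\alpha m}=\sh_j(z_\alpha,m)$ for all $m\in\omega$, and $d_j=0$.
\item If $\alpha$ is a leaf, we put $d_j=z_\alpha$.
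\end{enumerate}
The values defined in (ii) are below $\log e_{j+1}$, so they obey the required bound. A run is determined by the choice of values for the roots.

\begin{lemma}\label{lem:run}
For each such run, $K\vDash\IS_1+\neg\BS_2$, the map $m\mapsto z_{\langle m\rangle}$ on $\omega$ is definable in $K$, and $\bigcap_{j\in\omega}E_j=\emptyset$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cut}, $K$ satisfies $\IS_1$ and defines $\omega$, the map $j\mapsto e_j$, and the map $\alpha\mapsto z_\alpha$ on leaves. Suppose that $K$ defines the last map on nodes of length $k+1$, and let $\alpha=\alpha_j$ have length $k$. By Lemma \ref{lem:recover}, $z_\alpha$ is the unique $y<e_j$ for which no element of $K$ codes the sequence of $y$-th elements of the sets $z_{\alpha m}$, $m\in\omega$. This is a first-order definition, uniform in $\alpha$. After $D-1$ steps we reach the roots.

Fix a node $\beta$ of length $D-1$. The sequence $(z_{\beta m})_{m\in\omega}$ is bounded in $K$ and $\Sigma_2$-definable there. By Lemma \ref{lem:recover}, it is not coded in $L$. If $K$ satisfied $\BS_2$, then $K$ with its $\Delta_2$-definable sets would be a model of $\rcas$ in which $\omega$ and this sequence are $\Sigma^0_1$-definable. That would contradict Lemma \ref{lem:coding}.

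Finally, suppose that $v\in\bigcap_jE_j$. Define a sequence of length $c$ by recursion in $L$: let $x_0=c$, let $m_j$ be greatest with $F^{(m_j)}_{c-j-1}(x_j)\le v$, and let $x_{j+1}=F^{(m_j)}_{c-j-1}(x_j)$. For $j\in\omega$ we get $x_j=e_j$ and $m_j=k_j$. So $(d_j)_{j\in\omega}$ is coded in $L$, and hence so is $(z_{\beta m})_{m\in\omega}$. This is again a contradiction.
\end{proof}

From now on, $K$ is the cut obtained by giving every root the value $0$. For the second run, fix an enumeration of $L$ in order type $\omega$. Whenever $\alpha_j$ is a root, let $z'_{\alpha_j}$ be the first element in this enumeration that is below $\log e'_j$ and has not yet been given to a root. Let $K'$ be the resulting cut.

Each element of $K'$ is below $\log e_j'$ for all large $j$, and has only finitely many predecessors in the enumeration. So it is eventually given to a root. By Lemma \ref{lem:run},
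\begin{equation}\label{eq:onto}
\text{$K'$ has a definable surjection from $\omega$ onto $K'$.}
\end{equation}

\begin{lemma}\label{lem:ramsey}
$(K,\cod(L/K))\vDash\wkls+\rttt$.
\end{lemma}

\begin{proof}
By (F1), it is enough to show that $K$ is Ramsey in $L$.

Steps $0,\dots,t-1$ of the construction need only the values of $\alpha_0,\dots,\alpha_{t-1}$, and these depend on $\chi$ only through $\chi{\restriction}[t]$. For a binary string $\rho$ of length $t\in\omega$, let $e(\rho)$ be the number obtained in place of $e_t$ if these steps are performed with $\rho$ instead of $\chi$, still with all roots equal to $0$. This is a primitive recursive function of $\rho$ and $p_0$. The intervals produced are nested for every $\rho$. Therefore, if $j\le t$ and $\rho$ agrees with $\chi$ on $[j]$, then $e(\rho)\in E_j$.

Let $\rho_t$ be the stage $t$ approximation to $\chi{\restriction}[t]$, given by running the first $t$ machines for $t$ steps, and put $v_t=e(\rho_t)$. The sequence $(v_t)_{t\in\omega}$ is coded in $L$, and for each $j$ almost all its terms lie in $E_j$. Since $\bigcap_jE_j=\emptyset$, each interval $(x,y)$ with $x\in K<y$ contains some $E_j$. So each such interval contains almost all $v_t$.

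Let $f\colon[b]^2\to2$ be $L$-finite. The set $Z$ of those $t\in\omega$ for which $v_t$ differs from all earlier terms is infinite. Both $Z$ and the colouring $\{t,t'\}\mapsto f(\{v_t,v_{t'}\})$ of $[Z]^2$ belong to $\mathcal S$. Hence there is an infinite homogeneous $Y\subseteq Z$ in $\mathcal S$. By overspill, applied to codes for $Y$ and $(v_t)_{t\in\omega}$, some $L$-finite set $H\supseteq\{v_t\mid t\in Y\}$ is homogeneous for $f$. By (\ref{eq:accumulate}), $H\cap K$ is cofinal in $K$.
\end{proof}

\paragraph{Comparing the two models.}
Call a $j$-pair \emph{$t$-good} if it matches $z_{\alpha_i}$ and $H_i$ for each $i<j$ with $|\alpha_i|>t$. Informally, the difference between the two runs is confined to nodes of length at most $t$. The next lemma says that we can move arbitrarily far up the models if we let the difference spread one level further.

\begin{lemma}\label{lem:extend}
If $t+1<D$ and $j<N\in\omega$, then every $t$-good $j$-pair extends to a $(t+1)$-good $N$-pair.
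\end{lemma}

\begin{proof}
We extend the pair to an $i$-pair for $i=j+1,\dots,N$ in turn, so that for each $k$ with $j\le k<i$:
\begin{enumerate}[(a)]
\item if $|\alpha_k|>t+1$, then $z_{\alpha_k}$ and $H_k$ are matched;
\item if $|\alpha_k|=t+1$, then $z_{\alpha_km}$ is matched for all $m<N$.
\end{enumerate}
By (a), the final pair will be $(t+1)$-good. Suppose we have such an $i$-pair, where $j\le i<N$, and let $\alpha=\alpha_i$.

Assume first that $|\alpha|>t+1$. Write $\alpha=\alpha_km$, so that $k<i$, $|\alpha_k|>t$ and $m\le i<N$. If $k\ge j$ and $|\alpha_k|=t+1$, then $z_\alpha$ is already matched by (b). Otherwise $z_{\alpha_k}$ and $H_k$ are matched, either by (a) or because the original pair was $t$-good. In that case $z_\alpha=\sh_k(z_{\alpha_k},m)$ is a primitive recursive function of matched numbers, and we append $z_\alpha,z'_\alpha$ by Lemma \ref{lem:levels}(b). In both cases, we then append $H_i,H_i'$, again by Lemma \ref{lem:levels}(b). These steps preserve $\equiv_i$.

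If $|\alpha|=t+1$, then $\alpha$ is not a leaf. We append $z_{\alpha m},z'_{\alpha m}$ for all $m<N$, using Lemma \ref{lem:hide}. If $|\alpha|\le t$, we append nothing.

In all three cases the resulting tuples are related by $\equiv_{i+1}$. If $\alpha$ is not a leaf, then $d_i=d_i'=0$. If it is a leaf, then $|\alpha|=D>t+1$, so $d_i=z_\alpha$ is matched. Either way, Lemma \ref{lem:levels}(b) lets us append $e_{i+1},e'_{i+1}$. All entries on the unprimed side are at most $e_{i+1}$, so we have an $(i+1)$-pair satisfying (a) and (b).
\end{proof}

\begin{lemma}\label{lem:equiv}
$K$ and $K'$ satisfy the same $\Sigma_{D-1}$ sentences.
\end{lemma}

\begin{proof}
Consider the game with $D-1$ rounds in which Spoiler picks a finite tuple from either model and Duplicator replies in the other. It suffices to show that Duplicator can make the resulting tuples satisfy the same $\Delta_0$ formulas. These formulas are absolute between $L$ and the two cuts.

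Duplicator ensures that after $t$ rounds the chosen tuples occupy corresponding positions of a $t$-good $j$-pair, for some $j$. At the start, $(\langle c\rangle,\langle c\rangle)$ is a $0$-good $0$-pair. Suppose that in round $t+1\le D-1$ Spoiler picks $\overline v$ in $K$; the other case is symmetric. Choose $N>j$ such that $e_N$ bounds $\overline v$. By Lemma \ref{lem:extend}, the current pair extends to a $(t+1)$-good $N$-pair $(\overline u,\overline u')$. By Lemma \ref{lem:levels}(c), there is $\overline v'$ with $\overline u\,\overline v\equiv_N\overline u'\overline v'$. Since $e_N$ is matched, $e'_N$ bounds $\overline v'$. So $\overline v'$ lies in $K'$, and the enlarged pair is still a $(t+1)$-good $N$-pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
We may assume $n\ge1$. Build $K$ and $K'$ with $D=n+1$. By Lemmas \ref{lem:ramsey} and \ref{lem:equiv}, $K'$ satisfies all $\Sigma_n$ consequences of $\wkls+\rttt$. By Lemma \ref{lem:run}, it satisfies $\IS_1+\neg\BS_2$.

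Let $\gamma$ be a formula that defines, with parameters, the surjection in (\ref{eq:onto}). Let $\psi$ be the first-order sentence:
\begin{quote}
if $\IS_1+\neg\BS_2$ holds, then for no choice of parameters does $\gamma$ define a function from a bounded set onto the universe.
\end{quote}
This sentence fails in $K'$. However, $T$ proves $\psi$. Indeed, a model of $T+\IS_1+\neg\BS_2$ satisfies $\rcas+\neg\IS^0_1$ by the assumptions on $T$, so Corollary \ref{cor:card} applies to it.

Each of the five principles in the statement follows from $\rttt$ over $\rcas$, so the last part of the theorem follows by (F3).
\end{proof}

\begin{remark}
By \cite{ks}, it is the cohesive half of $\rttt$ that produces proof speedup over $\rcas$, while the stable half is polynomially simulated for $\forall\Pi^0_3$ sentences. Remark \ref{rem:crt} and Theorem \ref{thm:unbounded} show that for axiomatizability the roles are reversed. The first-order part of $\crttt$ is finitely axiomatizable, while that of $\srttt$ needs sentences of arbitrarily high complexity.
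\end{remark}

The principle $\emo$, which says that each $2$-colouring of pairs is transitive on some unbounded set, is covered by Theorem \ref{thm:unbounded} but not by Theorem \ref{thm:axioms}. The colouring in the proof of Lemma \ref{lem:monotone} is already transitive, so applying $\emo$ to it gives nothing.

\begin{question}
Does $\rcas+\emo$ prove $\Rfl$? What is a natural axiomatization of its first-order consequences?
\end{question}

\end{document}
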